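\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Char}{\mathrm{char}}
\newcommand{\cores}{\mathrm{cores}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\font\cyr=wncyr10 \newcommand{\Sha}{\hbox{\cyr X}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
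\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the Brauer groups of fibrations over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CX\to S$ be a proper surjective morphism of integral noetherian schemes, with $\CX$ regular and with geometrically connected generic fiber $X/K$. We prove that, one prime at a time and up to groups of finite exponent, $\Br(\CX)$ is the direct sum of the unramified Brauer group of $S$, the Tate--Shafarevich group of $\Pic^0_{X/K}$, and $\Br(X_{K^s})^{G_K}$. The dimension, the characteristic and the residue fields of $S$ are arbitrary. The decomposition holds for all primes at once if the absolute ramification indices above $p$ are less than $p-1$ for all but finitely many $p$, and this bound is sharp. Qin's theorem over rings of integers of number fields is a special case.
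\end{abstract}
\tableofcontents

\section{Introduction}
Let $\pi:\CX\to S$ be a proper surjective morphism of integral noetherian schemes with $\CX$ regular. Let $K$ be the function field of $S$, and suppose that the generic fiber $X$ is geometrically connected. When $S$ is the spectrum of the ring of integers of a number field and $X$ is a curve, a theorem of Artin and Grothendieck \cite[\S4]{Gro} identifies $\Br(\CX)$ with $\Sha(\Pic^0_{X/K})$ up to finite groups. In higher relative dimension a third group appears. Over the same base and for $X$ projective, Qin \cite[Thm.~1.2]{Qin2} proved that
\begin{equation}\label{qin}
0\lra\Sha(\Pic^0_{X/K})\lra\Br(\CX)\lra\Br(X_{K^s})^{G_K}\lra0
\end{equation}
is exact up to finite groups. Special cases had been treated by Tankeev \cite{Tan}. In this article we extend (\ref{qin}) to an arbitrary noetherian base.

\subsection*{Finitely generated fields}
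Fibrations over a curve over a finite field were studied, away from the characteristic, by Geisser \cite{Gei} and Qin \cite{Qin1}. The most general result known to us is \cite[Cor.~1.4]{LQ}, which combines work of Ertl--Keller--Qin \cite{EKQ} and Li--Qin. It concerns a smooth projective $X$ over a finitely generated field $K$. It gives the analogue of (\ref{qin}) for the rational Tate modules of unramified Brauer groups, and shows that the map to $\Br(X_{K^s})^{G_K}$ has a cokernel of finite exponent.

\subsection*{Other bases}
For $S=\Spec K$ and $X$ smooth and projective, this cokernel has finite exponent by Colliot-Th\'el\`ene--Skorobogatov \cite{CTS1} and Yuan \cite{Yua}. Over the ring of integers of a $p$-adic field, $\Br(\CX)\to\Br(X_{K^s})^{G_K}$ has finite kernel and cokernel \cite[Cor.~1.9]{Qin2}; see \cite{CTSa} for the prime-to-$p$ part. Except when $S$ is a point, the proofs of these results use Frobenius weights or related finiteness theorems, and so require finitely generated residue fields.

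\subsection{Main results}
The word \emph{almost} refers to the quotient of the category of abelian groups by the groups of finite exponent, and $\sim$ denotes an isomorphism in this quotient. Let $V_S$ be the set of discrete valuations of $K$ with a center on $S$. Let $\Br_\nr(S)\subset\Br(K)$ be the group of classes unramified at all $v\in V_S$. It equals $\Br(S)$ if $S$ is regular. For a discrete $G_K$-module $M$, put
$$\Sha(S,M):=\Ker\Big(H^1(K,M)\lra\prod_{v\in V_S}H^1(K_v^{sh},M)\Big).$$
For a prime $p\ne\Char(K)$, let $e_p(\CX)$ be the largest multiplicity of a component of the divisor of $p$ on $\CX$, or $0$ if $p$ is invertible.

\begin{thm}\label{mainthm}
Let $\pi:\CX\to S$ be a proper surjective morphism of integral noetherian schemes. Suppose that $\CX$ is regular and that the generic fiber $X/K$ is geometrically connected. Then there is an almost exact sequence
$$0\lra\Br_\nr(S)\oplus\Sha(S,\Pic^0_{X/K})\lra\Br(\CX)\lra\Br(X_{K^s})^{G_K}$$
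with the following properties.
\begin{itemize}
\item[(a)] For every prime $\ell$, including $\ell=\Char(K)$, the last map is almost a split surjection on $\ell$-primary parts.
\item[(b)] If $e_p(\CX)<p-1$ for all but finitely many $p$, the last map itself is almost a split surjection, so that
$$\Br(\CX)\sim\Br_\nr(S)\oplus\Sha(S,\Pic^0_{X/K})\oplus\Br(X_{K^s})^{G_K}.$$
\item[(c)] If $S$ is regular and $\pi$ is flat, one may replace $V_S$ by the set of points of codimension one of $S$.
\end{itemize}
\end{thm}

The hypothesis of (b) is automatic if $S$ is of finite type over $\ZZ$. It is also automatic if $S$ has finitely many residue characteristics, for example if $S$ is a scheme over a field or over a local ring. We do not assume that $S$ is excellent, or that $X$ is smooth or projective. The inequality in (b) cannot be weakened.

\begin{thm}\label{sharp}
There are a Dedekind scheme $S$ and an abelian surface $\CX$ over $S$, with $e_p(\CX)\le p-1$ for all $p$, such that the cokernel of $\Br(\CX)\to\Br(X_{K^s})^{G_K}$ has an element of order $p$ for every prime $p\equiv1\bmod4$.
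\end{thm}

Over many bases of characteristic zero the errors are finite groups.

\begin{cor}\label{finite}
In Theorem \ref{mainthm}, let $S$ be regular, and flat of finite type over $\ZZ$, $\ZZ_p$, $\mathbb R$ or an algebraically closed field of characteristic $0$. Then
$$0\lra\Sha(S,\Pic^0_{X/K})\lra\Br(\CX)/\Br(S)\lra\Br(X_{K^s})^{G_K}\lra0$$
is exact up to finite groups. For $S=\Spec\CO_K$ this gives \emph{(\ref{qin})}.
\end{cor}

These results compare the groups involved. They do not prove that any of them is finite, and we do not compute the exponents of the errors.

\subsubsection*{Local results}
\begin{cor}\label{localcor}
Let $R$ be a Henselian DVR of any characteristic, with any residue field $k$, and let $I\subset G_K$ be the inertia group. Let $\CX$ be regular, proper and flat over $R$, with smooth geometrically connected generic fiber $X$.
\begin{itemize}
\item[(a)] The map $\Br(\CX_{R^{sh}})\to\Br(X_{K^s})^I$ is an almost isomorphism.
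\item[(b)] If $k$ is finite, so is $\Br(\CX)\to\Br(X_{K^s})^{G_K}$.
\item[(c)] If $\Char(K)=0$, then $H^2_{\mathrm{fppf}}(\CX_{R^{sh}},\QQ_\ell(1))\to H^2(X_{\bar K},\QQ_\ell(1))^I$ is surjective for every prime $\ell$.
\end{itemize}
\end{cor}

For $\Char(K)=0$ and $k$ finite, compare \cite[Prop.~1.7, Cor.~1.9, Thm.~3.2]{Qin2}.

\subsection{Sketch of Proofs}
Using the pullback trick of \cite{CTS1}, we define a subgroup $T\subset\Br(X)$ which maps almost isomorphically to $\Br(X_{K^s})^{G_K}$ and is stable under all extensions of $K$. The main point is Theorem \ref{local}: at any discrete valuation of $K$, a nonzero multiple of $T$ is unramified.

Suppose first that the residue field is algebraically closed. We bound the tame residues on a semi-stable model by positivity arguments of the kind used for surfaces in \cite{RZ}. These work integrally, include the $p$-torsion, and replace the use of weights. For wild classes we quote a result of Qin in mixed characteristic. In equal characteristic we use Kedlaya's full faithfulness theorem, which builds on de Jong's work \cite{dJ2} and whose global form is used in \cite{LQ}.

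Imperfect residue fields are handled by Lemma \ref{detect}, which detects ramification on valued fields with perfect residue field. Finally, the Bloch--Kato filtration gives uniformity in $\ell$ at places of good reduction. These two steps are inspired by Kato's refined Swan conductor \cite{Kato} and by its use in the work of Bright and Newton \cite{BN}, where the bound $e<p-1$ also appears.

\subsection{Notation and Terminology}
\subsubsection*{Fields}
We write $K^s\subset\bar K$ for separable and algebraic closures. Discrete valuations are normalized, $K_v$ is the completion, and $K_v^{sh}$ is the fraction field of the strict Henselization. A \emph{valued field} is a complete discretely valued field. Extensions of valued fields induce local maps of valuation rings, and need not be algebraic.

\subsubsection*{Brauer groups}
Cohomology is \'etale by default, and $\Br(Z)=H^2(Z,\GG_m)$. Let $F$ be a valued field with residue field $\kappa$. A class in $\Br(F)$ is \emph{unramified} if it lies in $\Br(\CO_F)$, and \emph{tame} if an unramified extension kills it. A tame class $\alpha$ has a residue $\partial\alpha\in H^1(\kappa,\QQ/\ZZ)$, which vanishes exactly when $\alpha$ is unramified. Classes of order prime to $\Char(\kappa)$ are tame, and all classes are tame if $\kappa$ is perfect. For a $K$-scheme $X$, we put $\Br_1(X)=\Ker(\Br(X)\to\Br(X_{K^s}))$. As a Galois module, $\Pic^0_{X/K}$ means the kernel of $\Pic(X_{K^s})\to\NS(X_{\bar K})$.

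\subsubsection*{Abelian groups}
We write $M(\ell)$ for the $\ell$-primary part of $M$ and $V_\ell M$ for its rational Tate module. A \emph{fixed} integer is a positive integer that does not depend on the class under consideration.

\section{Preliminary}
\subsection*{Unramified classes}
We use purity \cite[Thm.~1.2]{Ces} in the following form. If $Z$ is regular, integral and noetherian, a Brauer class of its function field lies in $\Br(Z)$ if and only if it is unramified in the completion at each point of codimension one. Passing to completions is allowed by excision, and because the Brauer group of a Henselian discretely valued field injects into that of its completion.

Let $v$ be a discrete valuation of a field $K$, and let $X$ be a regular proper integral $K$-scheme. We call $\alpha\in\Br(X)$ \emph{unramified at $v$} if $\alpha(x)$ is unramified for every extension of valued fields $K_v\to F$ and every $x\in X(F)$. This property is stable under pullback and base change.

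\begin{lem}\label{unr}
Let $f:X'\to X$ be an alteration of regular proper integral $K$-schemes.
\begin{itemize}
\item[(a)] If $X$ has a regular proper flat model $\CX$ over $\CO_v$, the classes unramified at $v$ are those of $\Br(\CX)$.
\item[(b)] There is a fixed $N$ such that $N\alpha$ is unramified at $v$ whenever $f^*\alpha$ is.
\item[(c)] Corestriction of function fields induces a map $f_*:\Br(X')\to\Br(X)$, compatible with base change to $K^s$, with $f_*f^*=\deg f$. If $\beta$ is unramified at $v$, then $(f_*\beta)(x)$ is unramified for every $x\in X(F)$ as above that lies over the generic point.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from the valuative criterion and purity. Corestriction along a finite extension of valued fields preserves unramified classes \cite[\S3.8]{CTS2}. Stratify $X$ so that $f$ has a finite flat multisection over each stratum. Then every $F$-point lifts to $X'$ over an extension of bounded degree, which gives (b).

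For (c), let $F_i$ and $n_i$ be the residue fields and lengths of the local factors of $K(X')\otimes_{K(X)}F$, and let $x_i\in X'(F_i)$ be the resulting points. Corestriction commutes with base change \cite[\S3.8]{CTS2}, so
$$(f_*\beta)(x)=\sum n_i\,\cores_{F_i/F}\,\beta(x_i).$$
This gives the last claim. If instead $F$ is the completion of $K(X)$ at a point of codimension one of $X$, each $x_i$ extends to an $\CO_{F_i}$-point of $X'$. The same formula and purity then show that $f_*\beta\in\Br(X)$.
\end{proof}

\subsection*{The pullback trick}
Let $X$ be a smooth projective geometrically connected variety of dimension $d\ge1$ over $K$. Let $C\subset X$ be a smooth geometrically connected closed curve and $x_0\in C(K)$. Write $\iota:C\to J$ and $a:X\to B$ for the Albanese maps based at $x_0$, and $\nu:J\to B$ for the induced map. A \emph{marking} of $X$ is a choice of $C$, $x_0$ and a homomorphism $\tau:B\to J$ such that $\nu\tau$ is multiplication by an integer $m\ge1$. By the theorems of Bertini, Lefschetz and Poincar\'e, markings exist over a finite extension of $K$, and over $K$ itself if $K$ is infinite and $X(K)\neq\emptyset$. Put $A=B^\vee=\Pic^0_{X/K,\mathrm{red}}$.

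For a pointed smooth projective geometrically connected variety $(Z,z)$, let $\Br(Z,z)$ be the group of classes vanishing at $z$. The Hochschild--Serre spectral sequence identifies $\Br_1(Z)\cap\Br(Z,z)$ with $H^1(K,\Pic(Z_{K^s}))$, functorially in $(Z,z)$. We write $\alpha_\xi$ for the class attached to $\xi\in H^1(K,\Pic^0_{Z/K})$. Since $\Br(C_{K^s})=0$, we have $\Br(C,x_0)=H^1(K,J^\vee)$. For any field extension $L/K$, define
$$\rho:\Br(X_L,x_0)\lra\Br(C_L,x_0)=H^1(L,J^\vee)\stackrel{\tau^\vee}{\lra}H^1(L,A),\qquad T_L:=\Ker(\rho).$$
Then $\rho(\alpha_\xi)=m\xi$, and $T_L$ maps into $T_{L'}$ for $L\subset L'$.

\begin{lem}\label{trick}
Let $X$ be marked. There is a positive multiple $N_0$ of $m$ such that the following hold for every $L/K$.
\begin{itemize}
\item[(a)] We have $m\Br(X_L)\subset\Br_1(X_L)+T_L$. The kernels of $\Br(X_{L^s})\to\Br(X_{\bar L})$ and $T_L\to\Br(X_{\bar L})$ are killed by $N_0$.
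\item[(b)] The map $T_L\to\Br(X_{L^s})^{G_L}$ is an almost isomorphism.
\item[(c)] For each prime $\ell$, the group $\ell^cT_L(\ell)$ is divisible for $c\gg0$.
\item[(d)] If $L$ is a valued field with separably closed residue field, every unramified class in $\Br(X_L)$ vanishes on $C_L$, and so lies in $T_L$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $\alpha(x_0)=0$, then $m\alpha-\alpha_{\rho(\alpha)}\in T_L$. The first kernel is $H^1_{\mathrm{fppf}}(L^s,\Pic_{X/K})$ \cite[Cor.~2.3]{LQ}, which is killed by the order of the finite group scheme $\Pic^0_{X/K}/A$. Next, $\Pic(X_{L^s})/A(L^s)$ is a subgroup of $\NS(X_{\bar K})$, on which Galois groups act through one finite group. Its $H^1$ is therefore killed by an integer $n$ independent of $L$. If $\alpha\in T_L\cap\Br_1(X_L)$, then $n\alpha=\alpha_\xi$ with $m\xi=\rho(n\alpha)=0$. Hence $mn\alpha=0$.

(b) This follows from (a), because $\Br(X_L)\to\Br(X_{L^s})^{G_L}$ is almost surjective \cite{CTS1,Yua}.

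(c) The group $\Br(X_{\bar L})(\ell)$ is almost isomorphic to $(\QQ_\ell/\ZZ_\ell)^r$ for some finite $r$; see \cite[Lem.~2.6]{LQ} for $\ell=\Char(L)$. By (a), $T_L(\ell)$ maps to $(\QQ_\ell/\ZZ_\ell)^r$ with a kernel killed by some $\ell^a$. If $\ell^b$ times the image is divisible, then $\ell^{a+b}T_L(\ell)$ is divisible.

(d) The curve $C_L$ has a regular proper flat model over $\CO_L$, and its Brauer group is zero by Artin's theorem \cite[Thm.~3.1, Cor.~3.2]{Gro}.
\end{proof}

\subsection*{The Bloch--Kato filtration}
Let $R$ be a complete DVR of mixed characteristic $(0,p)$ with uniformizer $\varpi$ and any residue field. Put $e'=p\,v(p)/(p-1)$. Let $\CZ$ be smooth over $R$, with special fiber $Y$, and let $j$ be the inclusion of the generic fiber. By \cite[Thm.~1.4, Cor.~1.4.1]{BK}, the sheaf $U^0=R^2j_*\mu_p^{\otimes2}$ is generated by symbols. For $i\ge1$, let $U^i$ be the subsheaf generated by the symbols $\{1+x\varpi^i,y\}$. Then $U^i=0$ for $i\ge e'$, and for $0\le i<e'$
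\begin{equation}\label{BK}
U^i/U^{i+1}\cong
\begin{cases}
\Omega^2_{Y,\log}\oplus\Omega^1_{Y,\log}&i=0,\\
\Omega^1_Y&p\nmid i,\\
\Omega^1_Y/\Omega^1_{Y,d=0}\oplus\CO_Y/\CO_Y^p&p\mid i,\ i>0.
\end{cases}
\end{equation}
The differentials are absolute. For $i=0$ and units $x,y$, the symbols $\{x,y\}$ and $\{x,\varpi\}$ correspond to $\dlog x\wedge\dlog y$ and $\dlog x$. For $i>0$ and a unit $y$, the symbol $\{1+x\varpi^i,y\}$ corresponds to $x\dlog y$. In the last case $\{1+x\varpi^i,\varpi\}$ corresponds to $x$.

\section{Local results}
\begin{thm}\label{local}
Let $X$ be a marked variety over a field $K$, and let $v$ be any discrete valuation of $K$. There is an integer $N_v\ge1$ such that every class in $N_vT_K$ is unramified at $v$.
\end{thm}

\subsection{Tame classes}\label{tamesec}
In \S\ref{tamesec} and \S\ref{wildsec}, $R$ is a complete DVR with fraction field $K$, uniformizer $\varpi$ and residue field $k$ of characteristic $p\ge0$. We let $\CX$ be a strictly semi-stable projective $R$-scheme whose generic fiber $j:X\to\CX$ is geometrically connected of dimension $d\ge1$. The components $Y_i$ of the special fiber $Y$ are assumed to be geometrically irreducible.

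Since $R^1j_*\GG_m=0$, the group $\Br^t:=H^2(\CX,j_*\GG_m)$ consists of the classes in $\Br(X)$ that vanish \'etale locally on $\CX$. The divisor sequence $0\to\GG_m\to j_*\GG_m\to\bigoplus_i\ZZ_{Y_i}\to0$ gives an exact sequence
\begin{equation}\label{res}
0\lra\Br(\CX)\lra\Br^t\stackrel{\partial}{\lra}\bigoplus_iH^1(Y_i,\QQ/\ZZ)\lra H^3(\CX,\GG_m).
\end{equation}
Here $\partial$ is the residue map and the last map is the sum of the Gysin maps. For $\chi\in H^1(Y,\QQ/\ZZ)=H^1(\CX,\QQ/\ZZ)$, the cyclic class $(\chi,\varpi)$ lies in $\Br^t$, has residues $\chi|_{Y_i}$, and vanishes over $\bar K$.

\begin{lem}\label{const}
Let $z$ be a closed point of $X$. There is a fixed $c$ with the following property. If $\alpha\in\Br(X)$ vanishes at $z$ and is tame at the generic points of $Y$, with residues $\chi_i\in H^1(k,\QQ/\ZZ)$, then $c\alpha\in\Br(\CX)$. If $\CX$ is smooth and $z$ is rational, one can take $c=1$.
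\end{lem}
\begin{proof}
If $t_i$ are local equations of the $Y_i$, then $\alpha-\sum(\chi_i,t_i)$ extends across $Y$ by purity. Hence $\alpha\in\Br^t$, and (\ref{res}) gives $\sum_i\chi_i\cup[\CO(Y_i)]=0$ in $H^3(\CX,\GG_m)$, where we view $\chi_i$ in $H^2(R,\ZZ)$.

Suppose that $Y$ is reducible. A finite unramified extension changes $c$ only by its degree, so we may assume that each $Y_h$ contains a smooth geometrically connected complete intersection curve $C_h$. Restrict the relation to $C_h$. As $\Br(C_{h,k^s})=0$, the Hochschild--Serre spectral sequence shows that it holds in $H^2(k,\Pic(C_{h,k^s}))$. Taking degrees gives $\sum_i(Y_i\cdot C_h)\chi_i=0$. For $i\ne h$ we have $Y_i\cdot C_h\ge0$, with strict inequality if $Y_i$ meets $Y_h$. Also $Y\cdot C_h=0$. Since $Y$ is connected, the maximum principle shows that the rational solutions of this linear system are the constant vectors. So a fixed integer kills all $\chi_i-\chi_h$.

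We may thus assume that all $\chi_i$ equal one $\chi$. Then $\alpha-(\chi,\varpi)\in\Br(\CX)$. Evaluating at $z$ and corestricting to $K$ gives $\deg(z)\chi=0$.
\end{proof}

\begin{prop}\label{tame}
Suppose that $k$ is algebraically closed.
\begin{itemize}
\item[(a)] $\Br^t$ is almost contained in $\Br(\CX)+\{(\chi,\varpi):\chi\in H^1(Y,\QQ/\ZZ)\}$.
\item[(b)] $\bigoplus_{\ell\ne p}\Br(X)(\ell)$ is almost contained in $\Br^t+\Br_1(X)$.
\end{itemize}
\end{prop}
\begin{proof}
If $d=1$, then $H^1(Y,\QQ/\ZZ)\to\bigoplus H^1(Y_i,\QQ/\ZZ)$ is onto and $\Br_1(X)=\Br(X)$. So let $d\ge2$. Let $\Delta$ be the dual complex of $Y$. An oriented edge $\epsilon:i\to h$ corresponds to a component $Y_\epsilon$ of $Y_i\cap Y_h$. Cutting by $d-2$ general hyperplanes gives smooth connected surfaces $Z_i\subset Y_i$ and curves $D_\epsilon\subset Y_\epsilon$, and at least one triple point for each triangle of $\Delta$.

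(a) Let $(\chi_i)=\partial\alpha$. We must show that a fixed multiple of $(\chi_i)$ comes from $H^1(Y,\QQ/\ZZ)$. Restrict the last map of (\ref{res}) to $Z_i$. Since $\CO(Y_i)|_{Z_i}=\CO(-\sum_{\epsilon:i\to h}D_\epsilon)$, we get
\begin{equation}\label{gys}
\sum_{\epsilon:i\to h}\mathrm{Gys}_{D_\epsilon\subset Z_i}(\chi_h-\chi_i)=0\quad\text{in }H^3(Z_i,\GG_m)=H^3(Z_i,\QQ/\ZZ(1)).
\end{equation}
For the $p$-part, $\ZZ/p^n(q)$ means $W_n\Omega^q_{\log}[-q]$. We refer to \cite{Gros} for its Gysin maps and the projection formula.

Put $P=\prod_i\Pic^0_{Y_i,\mathrm{red}}$, so that $P^\vee=\prod_i\Alb(Y_i)$. Choose an orientation of each edge, and put $J_\Delta=\prod_\epsilon\mathrm{Jac}(D_\epsilon)$. Define $\delta:P\to J_\Delta$ by $\delta(u)_\epsilon=(u_h-u_i)|_{D_\epsilon}$. Its dual $\delta^\vee:J_\Delta\to P^\vee$ is the corresponding difference of Albanese maps. The surjection $\pi_1(Y_i)^{\mathrm{ab}}\to\pi_1(\Alb(Y_i))$ has finite kernel. After multiplying by a fixed integer, we may therefore view $\chi=(\chi_i)$ as a character of $\pi_1(P^\vee)$.

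An element $u\in\pi_1(P)=\varprojlim P(k)[n]$ gives classes $u_i\in\varprojlim H^1(Z_i,\ZZ/n(1))$. Multiply (\ref{gys}) by $u_i$, take the trace on $H^4(Z_i,\QQ/\ZZ(2))$, and sum over $i$. The projection formula gives
$$\sum_\epsilon\langle\chi_h-\chi_i,\ u_h-u_i\rangle_{D_\epsilon}=0.$$
Up to sign, the cup product pairing on $D_\epsilon$ is evaluation of characters on $\pi_1(\mathrm{Jac}(D_\epsilon))$. Hence $\chi\circ\delta^\vee\delta=0$.

The polarization of $J_\Delta$ restricts to a polarization of $\delta(P)$, so $J_\Delta=\delta(P)+\Ker(\delta^\vee)$. Thus $\delta^\vee\delta$ and $\delta^\vee$ have the same cokernel $Q$. The image of $\pi_1(P)$ under $\delta^\vee\delta$ has finite index in the kernel of $\pi_1(P^\vee)\to\pi_1(Q)$. After multiplying again by a fixed integer, we get $\chi_i=g_i^*\psi$, where $\psi\in H^1(Q,\QQ/\ZZ)$ and $g_i$ is the composite $Y_i\to\Alb(Y_i)\to Q$.

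By the definition of $Q$, the map $g_h-g_i$ is constant on $D_\epsilon$. It is then constant on $Y_\epsilon$, because $\mathrm{Jac}(D_\epsilon)\to\Alb(Y_\epsilon)$ is onto. These constants form a $1$-cocycle $q$ on $\Delta$ with values in $Q(k)$. Let $n\ge1$ kill the torsion of the group of $1$-chains of $\Delta$ modulo boundaries. Then $nq$ factors through a free abelian group. So it lifts to a cocycle with values in $Q'(k)$, where $Q'\to Q$ is an \'etale isogeny killing $\psi$. Translations by the lifted cocycle glue the torsors $(ng_i)^*Q'$ into a torsor over $Y$. Hence $(n\chi_i)$ comes from $H^1(Y,\QQ/\ZZ)$.

(b) Let $\ell\ne p$, and trivialize the Tate twist over $k$. By absolute purity, $(R^2j_*\GG_m)(\ell)$ is the direct sum of the constant sheaves $\QQ_\ell/\ZZ_\ell$ on the $Y_\epsilon$. We get a map
$$\partial^2:\Br(X)(\ell)\lra C^1(\Delta,\QQ_\ell/\ZZ_\ell)$$
with kernel $\Br^t(\ell)$. Its value on $\epsilon:i\to h$ is the residue along $Y_\epsilon$ of the residue along $Y_i$. Define
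$$\Phi:C^1(\Delta,\ZZ)\lra\bigoplus_i\NS(Y_i)/\mathrm{tors},\qquad r\longmapsto\Big(\sum_{\epsilon:i\to h}r_\epsilon Y_\epsilon\Big)_i.$$
By the Gysin sequences of the $Y_i$, the image of $\partial^2$ is killed by $\Phi\otimes\QQ_\ell/\ZZ_\ell$. Multiplication by the order of the torsion of $\Coker(\Phi)$ therefore sends it into $\Ker(\Phi)\otimes\QQ_\ell/\ZZ_\ell$. So it suffices to show that $\partial^2(\Br_1(X)(\ell))$ contains this divisible group for every $\ell\ne p$. We compare coranks.

First, $\Ker(\Phi)$ has rank at most $b_1(\Delta)$. Let $r\in\Ker(\Phi)$. Since $Y\cdot D_\epsilon=0$, the self-intersections of $D_\epsilon$ on $Z_i$ and on $Z_h$ add up to minus the number of triple points on $D_\epsilon$. Expanding the squares gives
$$0=\sum_i\Big(\sum_{\epsilon:i\to h}r_\epsilon D_\epsilon\Big)^2_{Z_i}=-\sum_{\text{triple points}}(r_{\epsilon_1}+r_{\epsilon_2}+r_{\epsilon_3})^2,$$
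where $\epsilon_1,\epsilon_2,\epsilon_3$ is the oriented boundary of the corresponding triangle. So $r$ is a cocycle. Suppose that it is the coboundary of a function on the vertices. At a vertex $i$ where this function is minimal, $\sum r_\epsilon Y_\epsilon$ is effective and numerically trivial, hence zero. By connectedness $r=0$. Thus $\Ker(\Phi)$ injects into $H^1(\Delta,\QQ)$.

Second, $\partial^2(\Br_1(X)(\ell))$ has corank at least $b_1(\Delta)$. By Hensel's lemma $X(K)\ne\emptyset$, so $X$ can be marked. Put $b=\dim H^1(Y,\QQ_\ell)$. The N\'eron model shows that $A(K)$ has an $\ell$-divisible subgroup of finite index. Hence $H^1(K,A)(\ell)=H^1(K,A[\ell^\infty])$, whose corank is $\dim H^1(X_{K^s},\QQ_\ell)^{G_K}$. This is at least $b$, because $Y$ is reduced and so $\pi_1(X_{K^s})\to\pi_1(Y)$ is onto. Thus $\Br_1(X)(\ell)$ has corank at least $b$.

On the other hand, $\Br_1(X)\cap\Br(\CX)$ has finite exponent by Lemma \ref{trick}(a),(d). The kernel of $H^1(Y,\QQ/\ZZ)\to\bigoplus H^1(Y_i,\QQ/\ZZ)$ is $H^1(\Delta,\QQ/\ZZ)$. By (a), $(\Br_1(X)\cap\Br^t)(\ell)$ therefore has corank at most $b-b_1(\Delta)$. This proves the second bound.
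\end{proof}

\subsection{Wild classes}\label{wildsec}
\begin{prop}\label{wild}
Suppose that $k$ is algebraically closed and $p>0$. Every element of a divisible subgroup of $\Br(X)(p)$ has the same image in $\Br(X_{\bar K})$ as some element of $\Br^t$.
\end{prop}
\begin{proof}
Put $H_t=H^1\big(R\varprojlim_nR\Gamma(\CX,j_*\GG_m\otimes^{\mathbb L}\ZZ/p^n)\big)_\QQ$, and define $H^2(X,\QQ_p(1))$ in the same way from $\GG_m$ on $X$. These groups surject onto $V_p\Br^t$ and $V_p\Br(X)$. The given element lies in the image of $V_p\Br(X)\to\Br(X)$. So it suffices to show that $H_t$ and $H^2(X,\QQ_p(1))$ have the same image in $H^2(X_{\bar K},\QQ_p(1))$.

Suppose that $\Char(K)=0$. Then $j_*\GG_m\otimes^{\mathbb L}\ZZ/p^n[-1]=\tau_{\le1}Rj_*\mu_{p^n}$. By \cite[Prop.~3.8]{Qin2}, the map
$$\Big(\varprojlim_nH^2(\CX,\tau_{\le1}Rj_*\mu_{p^n})\Big)_\QQ\lra H^2(X_{\bar K},\QQ_p(1))^{G_K}$$
is surjective for $\CX$ projective and semi-stable and for any perfect residue field. That result is deduced there from \cite{CN,DN,NN}. It proves the claim in this case.

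Now let $R=k[[t]]$ and $W=W(k)$. Let $\CE^+=W[[t]][1/p]$, and let $\CE^\dagger\subset\CE$ be the bounded Robba ring and the Amice ring, with Frobenius $\sigma(t)=t^p$. Give $\CX$ and $W[[t]]$ the log structures defined by $t=0$, and give $W$ the trivial one. Consider the log crystalline cohomology groups
$$\HH^i=H^i_{\mathrm{cris}}(\CX/W)_\QQ,\qquad M^i=H^i_{\mathrm{cris}}(\CX/W[[t]])_\QQ,$$
with Frobenius $\varphi$. Let $\eta\in\HH^2$ be the class of an ample line bundle.

\emph{Step 1: $H_t\to(\HH^2)^{\varphi=p}$ is surjective.} By \cite[Prop.~2.4]{LP}, $\HH^*$ is computed by the log de Rham--Witt complex $W_\bullet\omega^*_\CX$. By \cite[Prop.~2.2]{LP}, $1-F$ is surjective on the pro-sheaf $W_\bullet\omega^1_\CX$, with kernel $\dlog(j_*\GG_m)$. This kernel is $j_*\GG_m/p^\bullet$, by \cite[I.3.23.2]{Ill} at the generic point and normality. Now $\varphi-p$ equals $F(1-V)$ in degree $0$, $p(F-1)$ in degree $1$, and $p(p^{i-1}F-1)$ in degree $i\ge2$. In degrees other than $1$ its kernel and cokernel are killed by $p$. So we get an exact sequence $H_t\to\HH^2\xrightarrow{\varphi-p}\HH^2$.

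\emph{Step 2: the modules $M^i$.} By \cite[\S2]{HK}, $M^i$ is finite over the principal ideal domain $\CE^+$, and $\varphi$ induces $\sigma^*M^i\cong M^i$. A finite torsion $\CE^+$-module $N$ with $\sigma^*N\cong N$ is zero, since $\sigma^*$ multiplies dimensions over $W[1/p]$ by $p$. Hence $M^i$ is free. By base change, $M^i\otimes\CE$ and $M^i\otimes W(\bar K)[1/p]$ are the rational crystalline cohomology groups of $X$ and $X_{\bar K}$. By hard Lefschetz \cite{KM}, the maps
$$\eta^d:M^0\lra M^{2d},\qquad\eta^{d-1}:M^1\lra M^{2d-1}$$
are injective with torsion cokernel. By the same remark on torsion modules, they are bijective. The logarithmic Gauss--Manin connection $\nabla$ gives exact sequences, compatible with multiplication by $\eta$,
\begin{equation}\label{GM}
0\lra M^{i-1}/\nabla M^{i-1}\lra\HH^i\lra(M^i)^{\nabla=0}\lra0.
\end{equation}

\emph{Step 3: extension to the disc.} A class $x\in H^2(X,\QQ_p(1))$ has a crystalline class $c\in M^2\otimes\CE$, with $\nabla c=0$ and $\varphi c=pc$. Base change of $(\varphi,\nabla)$-modules from $\CE^\dagger$ to $\CE$ is fully faithful \cite[Thm.~5.1]{Ked}, so $c\in M^2\otimes\CE^\dagger$. Choose a basis of $M^2$. The coordinate vector of $c$ has finite Gauss norm $|c|_r$ for some $0<r<1$, and satisfies $\sigma(c)=Gc$ for a matrix $G$ over $\CE^+$. If $\kappa$ bounds the coefficients of $G$, then $|c|_{r^{p^n}}\le\kappa^n|c|_r$ for all $n$. A nonzero coefficient of a negative power of $t$ would force growth at least like $r^{-p^n}$. Hence $c\in M^2$.

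\emph{Step 4: lifting.} We follow Deligne's degeneration argument \cite{Del}. Write $\eta^{d-1}c=\mu\eta^d$. Then $\sigma\mu=\mu$, so $\mu\in\QQ_p$. As $\eta$ comes from $H_t$, we may subtract $\mu\eta$ and assume that $\eta^{d-1}c=0$. By Step 2 and (\ref{GM}) for $i=2$ and $i=2d$, the class $c$ has a unique lift $\tilde c\in\HH^2$ with $\eta^{d-1}\tilde c=0$. Since $\varphi\tilde c/p$ is another such lift, $\varphi\tilde c=p\tilde c$. By Step 1, $\tilde c$ comes from some $x'\in H_t$. Now $x$ and $x'$ have the same crystalline class on $X_{\bar K}$. The group $H^2(X_{\bar K},\QQ_p(1))$ injects into rational crystalline cohomology \cite[II.5.5]{Ill}, which finishes the proof.
\end{proof}

\subsection{Imperfect residue fields}
The next lemma is an analogue, for arbitrary residue fields, of the detection of ramification by evaluation at points in \cite{SS,BN}.

\begin{lem}\label{detect}
Let $F$ be a valued field with residue field $\kappa$ of characteristic $p>0$, and let $\Gamma\subset\Br(F)(p)$ be a divisible subgroup. Suppose that $\Gamma$ becomes unramified over every extension of valued fields $F\to F'$ with perfect residue field. Then $\Gamma$ is unramified.
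\end{lem}
\begin{proof}
If $\Gamma$ is tame, take $F'$ with the same uniformizer and with residue field the perfect closure of $\kappa$. This does not change residues, so they vanish.

Suppose that $\Gamma$ is not tame. Passing to the completed maximal unramified extension, we may assume that $\kappa$ is separably closed and $\Gamma\ne0$. A finite extension cannot kill a nonzero divisible group. We may therefore assume that $\CO_F$ contains a complete DVR $\CO_0$ with perfect residue field and the same uniformizer $\varpi$, and that $\CO_0$ contains a primitive $p$-th root of unity $\zeta$ if $\Char(F)=0$. In characteristic $0$ this is Epp's theorem \cite{Epp}, applied to $W(\bigcap_n\kappa^{p^n})\subset\CO_F$. In characteristic $p$ take $\CO_0=\mathbb F_p[[\varpi]]$. Choose $\alpha\in\Gamma$ of order $p$. We will construct two embeddings of $F$ into one field $F'$ under which $\alpha$ has different residues.

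\emph{Symbols.} In characteristic $0$, put $\lambda=\zeta-1$ and let $[a,b)$ be the cyclic algebra $(1+\lambda^pa,b)_\zeta$. In characteristic $p$, put $\lambda=0$ and let $[a,b)$ be the Artin--Schreier symbol. We use only $a$ for which $1+\lambda^pa$ is a unit. Put $a\ominus a'=(a-a')/(1+\lambda^pa')$. Put $\wp(z)=((1+\lambda z)^p-1)/\lambda^p$, read as $z^p-z$ if $\lambda=0$. Then
$$[a,b)-[a',b)=[a\ominus a',b),\qquad[\wp(z),b)=0,\qquad[a,-a)=0.$$
For integral $a$, the residue of $[a,b)$ is $v(b)\bar a$ modulo elements $z^p-z$, up to a sign that we suppress. Expanding $[a(1+c),-a(1+c))=0$ gives $[a,1+c)=-[ac/(1+\lambda^pa),-a(1+c))$. Hence, over any valued extension of $F$,
\begin{equation}\label{symb}
\partial[a,1+c)=i\,\overline{ac}\qquad\text{if }v(a)\ge-i,\quad v(c)\ge i,\quad1\le i<v(\lambda^p).
\end{equation}

\emph{The leading form.} Let $y_i\in\CO_F$ lift a $p$-basis of $\kappa$. Let $\Omega=\Omega^1_\kappa\oplus\kappa\dlog\varpi$, with the basis $\dlog y_i$, $\dlog\varpi$ and the evident map $\dlog:F^*\to\Omega$. There are $n\ge1$ and a presentation $\alpha=\sum_h[a_h,b_h)$, with $v(a_h)\ge-n$ and $n\le v(\lambda^p)$, such that
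$$\omega=\sum_hw_h\dlog a_h\wedge\dlog b_h\ne0\ \text{ in }\textstyle\bigwedge^2\Omega,\qquad w_h=\overline{\varpi^na_h/(1+\lambda^pa_h)}.$$
In characteristic $0$, apply (\ref{BK}) to $\CZ=\Spec\CO_F$ and take $n$ with $\alpha\in U^{e'-n}\setminus U^{e'-n+1}$. In characteristic $p$, the filtration by the pole order $n$ of $a$ has the graded pieces given by the last two lines of (\ref{BK}) \cite[Thm.~2.5]{Izh}, and we take $n$ minimal. To see that $\omega\ne0$, let the leading term of $\alpha$ be a $1$-form $\gamma$ if $p\nmid n$, and a pair $(\gamma,x)$ if $p\mid n$ and $n\ne e'$. Up to a nonzero factor, $\omega$ is then $d\gamma+n\gamma\wedge\dlog\varpi$, respectively $d\gamma+dx\wedge\dlog\varpi$. For $n=e'$ it is the leading term itself.

Choose two coordinate functionals $\theta',\theta$ on $\Omega$ with $\omega(\theta',\theta)\ne0$. We may assume that $\theta'$ is dual to some $\dlog y_i$. Write $\theta(x)$ for $\theta(\dlog x)$, and similarly for $\theta'$.

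\emph{Two embeddings.} Let $\kappa'$ be the perfect closure of $\kappa(u)$, where $u$ is an indeterminate. Let $\CO_1\supset\CO_0$ be a complete DVR with uniformizer $\varpi$ and residue field $\kappa'$. Put $E=p^2$, $r=nE-1$ and
$$\CO_{F'}=\CO_1[[s]]/\big(s^E(1+\theta(\varpi)s)-\varpi\big).$$
This is a complete DVR with uniformizer $s$. We identify elements of $\kappa'$ with their Teichm\"uller lifts. As $\CO_F$ is adically formally \'etale over $\CO_0[y_i]_i$, there are unique $\CO_0$-homomorphisms $\phi,\phi':\CO_F\to\CO_{F'}$ lifting $\kappa\subset\kappa'$ with
$$\phi(y_i)=\bar y_i(1+\theta(y_i)s),\qquad\phi'(y_i)=\phi(y_i)(1+u\theta'(y_i)s^r).$$
They agree modulo $s^r$. Since first order variations of homomorphisms are derivations, every $x\in F^*$ with leading coefficient $x^\circ=\overline{x\varpi^{-v(x)}}$ satisfies
$$\phi(x)=x^\circ s^{Ev(x)}\big(1+\theta(x)s+O(s^2)\big),\qquad\phi'(x)/\phi(x)=1+u\theta'(x)s^r+O(s^{r+1}).$$

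Consider one term $[a,b)$ of $\alpha$, with coefficient $w$. We have
$$\phi'[a,b)-\phi[a,b)=[\phi'a\ominus\phi a,\ \phi'b)+[\phi a,\ \phi'b/\phi b).$$
In the first symbol, $\phi'a\ominus\phi a=uw\theta'(a)s^{-1}+O(1)$, and $\phi'b$ is a $p$-th power times $1+\theta(b)s+O(s^2)$. By (\ref{symb}) with $i=1$, its residue is $uw\theta'(a)\theta(b)$.

For the second symbol, put $z=(\overline{\varpi^na})^{1/p}s^{-nE/p}$. As $\lambda z$ is integral, $\wp(z)-z^p$ has valuation at least $-nE/p\ge-nE+2$. Hence $\phi a\ominus\wp(z)=w\theta(a)s^{-r}+O(s^{-r+1})$. By (\ref{symb}) with $i=r\equiv-1\bmod p$, the second residue is $-uw\theta(a)\theta'(b)$.

Summing over the terms gives $\partial(\phi'\alpha)-\partial(\phi\alpha)=\omega(\theta',\theta)\,u$. This is not of the form $z^p-z$ in $\kappa(u)$, hence not in $\kappa'$. So one of $\phi\alpha$, $\phi'\alpha$ is ramified, a contradiction.
\end{proof}

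\subsection{Proof of Theorem \ref{local}}\label{pflocal}
\begin{proof}
We may assume that $K$ is complete. Let $R$ be its valuation ring and $k$ its residue field, of characteristic $p\ge0$. By Lemma \ref{unr}(b) we may replace $K$ by a finite extension. By \cite[Thm.~6.5]{dJ1}, we may then choose an alteration $f:X'\to X$ such that $X'$ has a model $\CX'$ as in \S\ref{tamesec}. Let $z$ be a closed point of $X'$ above $x_0$. Let $\alpha\in T_K$.

\emph{Step 1: $k$ algebraically closed.} The variety $X'$ can be marked. Lemma \ref{trick}(a),(c) for $X'$ and Propositions \ref{tame} and \ref{wild} show that $\Br(X')$ is almost equal to $\Br(\CX')+\Br_1(X')$. So $Nf^*\alpha=\beta+\gamma$, with $N$ fixed, $\beta\in\Br(\CX')$ and $\gamma\in\Br_1(X')$. Then
$$N\deg(f)\,\alpha=f_*\beta+f_*\gamma,\qquad f_*\gamma\in\Br_1(X).$$
By Lemma \ref{unr}(c) and purity, $f^*f_*\beta\in\Br(\CX')$. By Lemma \ref{unr}(b), a fixed multiple of $f_*\beta$ is unramified, and so lies in $T_K$ by Lemma \ref{trick}(d). The same multiple of $f_*\gamma$ then lies in $T_K\cap\Br_1(X)$, which is killed by $N_0$. Hence a fixed multiple of $\alpha$ is unramified.

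\emph{Step 2: $k$ perfect, or $\alpha$ of order prime to $p$.} Let $R''\supset R$ be a complete DVR with the same uniformizer and residue field $\bar k$. By Step 1, $Nf^*\alpha$ extends to $\CX'_{R''}$ for a fixed $N$. This class is tame at the generic points of the special fiber of $\CX'$. That is clear if its order is prime to $p$. If $k$ is perfect, it holds because $R''$ is the completion of $R^{sh}$, so that base change to $R''$ does not alter the completed strict Henselizations at these points. The residues vanish over $\bar k$, so they lie in $H^1(k,\QQ/\ZZ)$. We conclude by Lemmas \ref{const} and \ref{unr}(b).

\emph{Step 3: the general case.} By Lemma \ref{trick}(c), it remains to show that a divisible subgroup $\Gamma\subset T_K(p)$ is unramified. Let $x\in X(F)$, with $F$ a valued extension of $K$. For every valued extension $F\to F'$ with perfect residue field, the image of $\Gamma$ in $T_{F'}$ is divisible. It is therefore unramified, by Step 2 for $X_{F'}$. Lemma \ref{detect} now shows that $\Gamma(x)\subset\Br(F)$ is unramified.
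\end{proof}

The same lemmas control the algebraic classes.

\begin{prop}\label{alg}
Let $X$ and $v$ be as in Theorem \ref{local}, and let $\xi\in H^1(K,A)$.
\begin{itemize}
\item[(a)] If $\alpha_\xi$ is unramified at $v$, then $m\xi$ vanishes over $K_v^{sh}$.
\item[(b)] There is a fixed $c_v$ such that $c_v\alpha_\xi$ is unramified at $v$ whenever $\xi$ vanishes over $K_v^{sh}$. If $X$ has a smooth projective model over $\CO_v$, one can take $c_v=1$.
\end{itemize}
\end{prop}
\begin{proof}
(a) By Lemma \ref{trick}(d), $m\xi=\rho(\alpha_\xi)$ vanishes over the completion of $K_v^{sh}$. Torsors under $A$ are smooth, so it vanishes over $K_v^{sh}$.

(b) Take $f$ as in the preceding proof, and take the identity in the smooth case. An unramified extension of the base kills $f^*\alpha_\xi$. So this class is tame with constant residues, and Lemmas \ref{const} and \ref{unr}(b) apply.
\end{proof}

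\subsection{Good reduction}
We say that a marked variety $X$ has \emph{good reduction} at $v$ if $X$ and $C$ extend to smooth projective $\CO_v$-schemes, $J$ and $B$ extend to abelian schemes, and $x_0$ and all the maps in the marking extend. If $\Char(K)=0$, we also require that $\iota$ and $a$ induce isomorphisms on the global relative $1$-forms of the special fibers. The corresponding property holds over $K$ in characteristic $0$. So, by spreading out, there is a finitely generated subring $\Lambda\subset K$ such that $X$ has good reduction whenever $\Lambda\subset\CO_v$.

\begin{prop}\label{good}
Suppose that $X$ has good reduction at $v$. Let $\ell\neq\Char(K)$ be a prime with $\ell\nmid N_0$ and $v(\ell)<\ell-1$. Then every class in $T_K(\ell)$ is unramified at $v$.
\end{prop}
\begin{proof}
We may assume that $K$ is complete. Let $\CX$ be the smooth model. We may also assume that the residue field $k$ is separably closed. Indeed, that case shows in general that our classes are tame with constant residue, and then Lemma \ref{const} applies with $c=1$. By induction on the order, it suffices to treat $\alpha\in T_K(\ell)$ with $\ell\alpha\in\Br(\CX)$.

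Suppose that $\alpha\in\Br^t$, with residue $\chi$. Then $\alpha-(\chi,\varpi)\in\Br(\CX)\subset T_K$. So $(\chi,\varpi)$ is an $\ell$-torsion element of $T_K$ that vanishes over $\bar K$. It is zero by Lemma \ref{trick}(a), and $\alpha\in\Br(\CX)$.

It remains to prove that $\alpha\in\Br^t$. If $v(\ell)=0$, this follows from purity. So let $\ell=p$ be the residue characteristic, with $e=v(p)<p-1$.

Let $\CZ$ be a smooth projective $\CO_K$-scheme with a section and with connected fibers. Let $\gamma$ be a Brauer class on its generic fiber which vanishes on the section, with $p\gamma\in\Br(\CZ)$. Call $\gamma$ \emph{wild} if its image in $(R^2j_*\GG_m)[p]=R^2j_*\mu_p$ is nonzero. We attach a $1$-form to each wild $\gamma$.

The extension $K_1=K(\zeta)$, with $\zeta$ a primitive $p$-th root of unity, is totally ramified of some degree $h\mid p-1$. Choose a uniformizer $\varpi_1$ on which the Galois group acts by a faithful character $\psi$ with values in $\mu_{p-1}$. Put $e'=hep/(p-1)$. Over $K_1$, the class $\gamma\otimes\zeta$ gives a nonzero section of $U^0$. Let $i<e'$ be maximal such that this section lies in $U^i$. By (\ref{BK}), the Galois group acts on $U^i/U^{i+1}$ by $\psi^i$. It acts on $\zeta$ by $\psi^{e'/p}=\psi^{e'}$, since $\zeta-1$ has valuation $e'/p$. Hence $e'-i=hn$ for an integer $n$ with
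$$1\le n\le ep/(p-1)<p.$$
As $p\mid e'$, we get $p\nmid i$. So by (\ref{BK}) the leading term of $\gamma$ is a nonzero global absolute $1$-form on $\CZ_k$. It vanishes on the section, so it does not come from $\Omega^1_k$. Its image
$$\beta(\gamma)\in H^0(\CZ_k,\Omega^1_{\CZ_k/k})$$
is therefore nonzero. The isomorphisms (\ref{BK}) are defined by symbols, so they commute with pullback. Thus, for a pointed morphism $g$ of such schemes,
\begin{equation}\label{funct}
g^*\beta(\gamma)\ne0\quad\Longrightarrow\quad g^*\gamma\text{ is wild and }\beta(g^*\gamma)=g^*\beta(\gamma).
\end{equation}

Suppose that $\alpha$ is wild. Then $\beta(\alpha)=a^*\omega$ for a nonzero $1$-form $\omega$ on the special fiber of $B$. Since $\tau^*\nu^*\omega=m\omega\ne0$, the restriction $\iota^*\nu^*\omega$ of $\beta(\alpha)$ to $C$ is nonzero. By (\ref{funct}), $\alpha|_C$ is wild and $\beta(\alpha|_C)=\iota^*\nu^*\omega$.

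Let $\xi\in H^1(K,J^\vee)$ correspond to $\alpha|_C$, and let $\gamma=\alpha_\xi\in\Br(J,0)$. Then $\iota^*\gamma=\alpha|_C$. We have $p\gamma=0$ by Lemma \ref{trick}(d), and $\tau^*\gamma=0$ because $\alpha\in T_K$. As $\iota^*\gamma$ is wild, so is $\gamma$. Since $\iota^*$ is injective on $1$-forms, (\ref{funct}) gives $\beta(\gamma)=\nu^*\omega$. Then $\tau^*\beta(\gamma)=m\omega\ne0$, so $\tau^*\gamma$ is wild. This contradicts $\tau^*\gamma=0$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
\begin{proof}
Replacing $\CX$ by $\mathbb P^1_\CX$ if necessary, we may assume that $\dim X\ge1$. Let $V_0\subset V_S$ be the set of nontrivial valuations of $K$ induced by the points of codimension one of $\CX$. Every element of $K^*$ is a unit at all but finitely many $v\in V_0$. In the situation of (c), $V_0$ is the set of points of codimension one of $S$.

By \cite[Thm.~4.1]{dJ1}, there is an alteration $f:X'\to X$ with $X'$ a marked variety over a finite extension $K'/K$. From now on $A$, $x_0$ and $T=T_{K'}$ refer to $X'$. It has good reduction at all but finitely many valuations above $V_0$. By the valuative criterion, Lemma \ref{unr}(c) and purity,
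\begin{equation}\label{transfer}
\begin{aligned}
\alpha\in\Br(\CX)\ &\Longrightarrow\ f^*\alpha\text{ is unramified above }V_S,\\
\beta\in\Br(X')\text{ is unramified above }V_0\ &\Longrightarrow\ f_*\beta\in\Br(\CX).
\end{aligned}
\end{equation}

\emph{Constant classes.} By purity, $\Br_\nr(S)$ pulls back into $\Br(\CX)$. The map $\alpha\mapsto\cores_{K'/K}(f^*\alpha)(x_0)$ sends $\Br(\CX)$ into $\Br_\nr(S)$, and it is multiplication by $[K':K]$ on $\Br(K)$. So $\Br_\nr(S)$ is almost a direct summand of $\Br(\CX)$, and is almost equal to the intersection of $\Br(\CX)$ with the image of $\Br(K)$.

\emph{Algebraic classes.} Put $P=\Pic(X_{K^s})$. The group $\CO(X_{K^s})^*/K^{s*}$ has finite exponent, and $X$ has a point over $K'$. The Hochschild--Serre spectral sequence therefore gives an almost isomorphism
$$\Br_1(X)/\Br(K)\lra H^1(K,P).$$
For $V\subset V_S$, let $\Sha_V\subset H^1(K,P)$ be the group of classes that vanish over $K_v^{sh}$ for all $v\in V$.

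Since $P/\Pic^0_{X/K}$ is finitely generated, $P$ has a submodule of finite index of the form $\Pic^0_{X/K}\oplus P_1$, with $P_1$ a lattice. One integer kills $H^1(H,P_1)$ for all closed subgroups $H\subset G_K$. Hence $\Sha_{V}$ is almost unchanged if we replace $P$ by $\Pic^0_{X/K}$. The same applies to $X'$. Moreover, pushforward of divisors makes $P$ almost a direct summand of $\Pic(X'\otimes_KK^s)$, which is induced from $\Pic(X'_{K'^s})$. So, up to a fixed multiple independent of $v$, a class in $H^1(K,P)$ vanishes over $K_v^{sh}$ if and only if its pullback vanishes over $K'^{\,sh}_{v'}$ for all $v'\mid v$.

Let $\mathcal I$ be the image of $\Br(\CX)\cap\Br_1(X)$ in $H^1(K,P)$. Let $\alpha\in\Br_1(X)$. After multiplying by a fixed integer, we can write
$$f^*\alpha=\gamma+\alpha_\xi,\qquad\gamma=(f^*\alpha)(x_0)\in\Br(K'),\quad\xi\in H^1(K',A).$$
If $\alpha\in\Br(\CX)$, then $f^*\alpha$ is unramified above $V_S$, and hence so are $\gamma$ and $\alpha_\xi$. By Proposition \ref{alg}(a), $\mathcal I$ is almost contained in $\Sha_{V_S}$.

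Conversely, suppose that the class of $\alpha$ lies in $\Sha_{V_0}$. In Proposition \ref{alg}(b) we have $c_{v'}=1$ for all but finitely many $v'$ above $V_0$. So there is a fixed $c$ such that $c\alpha_\xi$ is unramified above $V_0$. By (\ref{transfer}),
$$c\deg(f)\,\alpha-cf_*\gamma\in\Br(\CX).$$
A fixed multiple of $f_*\gamma$ comes from $\Br(K)$, because $K(X)\otimes_KK'$ is local and corestriction commutes with base change. Hence $\Sha_{V_0}$ is almost contained in $\mathcal I$.

As $\Sha_{V_S}\subset\Sha_{V_0}$, the three groups $\mathcal I$, $\Sha_{V_S}$ and $\Sha_{V_0}$ are almost equal. Together with the case of constant classes, this gives the almost exact sequence and (c).

\emph{Transcendental classes.} By Lemma \ref{trick}(b), the quotient category contains the morphism
$$\Br(X_{K^s})^{G_K}\stackrel{f^*}{\lra}\Br(X'_{K'^s})^{G_{K'}}\stackrel{\sim}{\longleftarrow}T\stackrel{f_*}{\lra}\Br(X).$$
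Its composite with $\Br(X)\to\Br(X_{K^s})^{G_K}$ is multiplication by $\deg f$, which is invertible there. By (\ref{transfer}), part (a) follows if a nonzero multiple of $T(\ell)$ is unramified above $V_0$. Part (b) follows if the same holds for $T$.

By Lemma \ref{trick}(c), $\ell^cT(\ell)$ is divisible for some $c$. By Theorem \ref{local}, it is then unramified at every discrete valuation of $K'$. This proves (a).

For (b), call a valuation $v'$ above $V_0$ \emph{bad} if $X'$ does not have good reduction at $v'$, or if $\Char(K)=0$ and $K'/K$ is ramified at $v'$. There are finitely many bad $v'$. At any other $v'$ we have $v'(\ell)\le e_\ell(\CX)$ for all $\ell\ne\Char(K)$. All but finitely many primes $\ell$ satisfy
$$\ell\ne\Char(K),\qquad e_\ell(\CX)<\ell-1,\qquad\ell\nmid N_0\prod_{v'\text{ bad}}N_{v'}.$$
For these primes, all of $T(\ell)$ is unramified above $V_0$, by Theorem \ref{local} at the bad valuations and Proposition \ref{good} at the others. The remaining primes are covered by the proof of (a).
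\end{proof}

\section{Applications}
\subsection{Arithmetic and local bases}
\begin{proof}[Proof of Corollary \ref{finite}]
For all but finitely many $p$, the fiber of $\CX$ over $p$ is empty or reduced. So Theorem \ref{mainthm}(b) applies. It suffices to show that all the groups involved have finite $n$-torsion for every $n$, since their subquotients of finite exponent are then finite.

Let $U$ be a dense open subset of $S$ on which $n$ is invertible and over which $A=\Pic^0_{X/K}$ extends to an abelian scheme. Over $\ZZ_p$ we also invert $p$. In each listed case, schemes of finite type over $U$ have finite \'etale cohomology with constructible $\ZZ/n$-coefficients. By the Kummer sequence, $\Br(S)[n]$, $\Br(\CX)[n]$ and $\Br(X_{\bar K})[n]$ are finite. For a point $v$ of codimension one of $U$, the group $A(K_v^{sh})$ is $n$-divisible. So any lift to $H^1(K,A[n])$ of an element of $\Sha(S,A)[n]$ is unramified at $v$. By purity of the branch locus, it lies in the finite group $H^1(U,A[n])$.

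For $S=\Spec\CO_K$, the group $\Br(S)$ is finite. The classical Tate--Shafarevich group has finite index in $\Sha(S,A)$, because the quotient embeds in
$$\prod_{v\nmid\infty}H^1(k(v),\Phi_v)\times\prod_{v\mid\infty}H^1(K_v,A),$$
where $\Phi_v$ is the component group of the N\'eron model \cite[I.3.8]{Mil}. This gives (\ref{qin}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{localcor}]
For $S=\Spec R^{sh}$, both $\Br(S)$ and $\Sha(S,\Pic^0_{X/K})$ vanish. For $S=\Spec R$ with $k$ finite, the first vanishes and the second is finite \cite[I.3.8]{Mil}. So (a) and (b) follow from Theorem \ref{mainthm}(b). Part (c) follows from (a) and the Kummer sequence, because $\Pic(\CX_{R^{sh}})_\QQ\to\NS(X_{\bar K})_\QQ^I$ is surjective.
\end{proof}

\subsection{Examples}
The classes below are of the kind used in \cite{BN} at places of ordinary reduction.

\begin{proof}[Proof of Theorem \ref{sharp}]
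Let $E$ be the curve $y^2=x^3-x$ over $\QQ(i)$, and let $p$ run over the primes congruent to $1$ modulo $4$. Let $K$ be the field generated over $\QQ(i)$ by all the groups $E[p]$. The curve has good ordinary reduction at $p$, and complex multiplication splits $E[p]$ as $\mu_p\oplus\ZZ/p$ over the maximal unramified extension of $\QQ_p$. The groups $E[q]$ with $q\ne p$ are unramified at $p$. So every place of $K$ above $p$ is discrete, with ramification index $p-1$.

Choose one such place $v_p$ for each $p$, and put $\CO=\bigcap_p\CO_{v_p}$. Every element of $K^*$ is a unit at all but finitely many $v_p$, so $\CO$ is a Krull domain. It contains the ring of algebraic integers of $K$, which is a one-dimensional Pr\"ufer domain. Hence $\CO$ is a Dedekind domain with fraction field $K$, and its local rings at closed points are the $\CO_{v_p}$. Let $S=\Spec\CO$, and let $\CX$ be the abelian scheme extending $X=E\times E$. Then $e_p(\CX)=p-1$, and all other primes are invertible on $S$.

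Fix $p$, and choose a point of $E[p](K)$ with nonzero reduction at $v_p$. It defines a $\mu_p$-torsor $t$ on the smooth model of $E$ over $\CO_{v_p}$, which is nontrivial on the geometric special fiber. Locally $t$ is given by a unit $g$, and $\dlog g\ne0$ on the special fiber. Since $\mu_p\subset K$, the product $\mathrm{pr}_1^*t\cup\mathrm{pr}_2^*t$ defines a class $\alpha_p\in\Br(X)[p]$. Over any finite extension of $K_{v_p}$, its image in the quotient $U^0/U^1$ of (\ref{BK}) is $\mathrm{pr}_1^*\dlog g\wedge\mathrm{pr}_2^*\dlog g\ne0$. So $\alpha_p$ stays ramified above $v_p$ over every finite extension of $K$.

If some class in $\Br(\CX)$ had the same image in $\Br(X_{\bar K})$ as $\alpha_p$, the two would agree over a finite extension of $K$. This is impossible. Hence $\alpha_p$ has order $p$ in the cokernel.
\end{proof}

\begin{rem}
In characteristic $p$, groups of finite exponent cannot be replaced by finite groups in Theorem \ref{mainthm}. Let $E$ be a supersingular elliptic curve over a finite field, and consider $\CX=E\times E\times S\to S$ for a smooth projective curve $S$. Then $\Br(\CX)$ is finite, by Tate's theorem for products of curves. For suitable $S$ the group $\Br(X_{K^s})^{G_K}$ is infinite, as shown by D'Addezio \cite{DAd}.
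\end{rem}

\end{document}
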